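\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Alg}{\mathrm{Alg}}

\begin{document}

\title[The exact range of Kuhn's isomorphism]{The exact range of Kuhn's isomorphism for the Morava K--theory of infinite loopspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
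Let $\PP X$ be the free commutative $S$--algebra on a spectrum $X$. Kuhn constructed a natural monomorphism
$$s_n(X)_*: K(n)_*(\PP X)\ra K(n)_*(\Oi X).$$
For suitably connected $X$, he showed that it is onto if $T(i)_*(X)=0$ for $0<i<n$, and only if $K(i)_*(X)=0$ for $0<i<n$. Since the Telescope Conjecture is false, these conditions differ for every $n\geq 3$.

We prove that the second condition is the right one. This determines, at every prime and height, exactly when $s_n(X)_*$ is an isomorphism. For arbitrary $X$ we identify its Hopf algebra cokernel.

We also characterize the $K(n)_*$--acyclic infinite loopspaces, and prove that, for $n\geq 2$, the $K(n)$--local algebraic K--theory of a ring spectrum depends only on its localization at $K(n-1)\vee K(n)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a prime $p$ and an integer $n\geq 1$. Write $K(n)$ for Morava K--theory, and $T(n)$ for the telescope of a $v_n$--self map. The main theorem of Kuhn's paper \cite{K} compares the periodic homology of an infinite loopspace with that of a free commutative algebra, by means of a natural map
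$$s_n(X): L_{T(n)}\PP X\ra L_{T(n)}\Si(\Oi X)_+.$$
This map is always monic on $K(n)_*$. Whenever it is onto, it computes $K(n)_*(\Oi X)$ from $L_{K(n)}X$.

Kuhn left open exactly when this happens. Apart from a condition on $\pi_j(X)$ for $0\leq j\leq n+1$, he proved
$$T(i)_*(X)=0 \text{ for } 0<i<n \ \ \Longrightarrow\ \ s_n(X)_* \text{ is onto,}$$
$$s_n(X)_* \text{ is onto} \ \ \Longrightarrow\ \ K(i)_*(X)=0 \text{ for } 0<i<n.$$
The Telescope Conjecture would have closed the gap, and does so for $n\leq 2$. But Burklund, Hahn, Levy and Schlank \cite{BHLS} disproved it at all heights above one.

Later work has sharpened the connectivity hypotheses in the telescopic version of the theorem. Carmeli, Schlank and Yanovski \cite{CSY1} determined which Eilenberg--MacLane spaces are $T(n)_*$--acyclic. Barkan, Heuts and Shi \cite[Thm.~1.6, Cor.~1.7]{BHS} then gained the last degree. Their results still assume that $X$ is acyclic for the lower telescopes.

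Here we close the gap for $K(n)_*$: Kuhn's necessary conditions are sufficient (Theorem~\ref{main}). The reason is that the Morava K--theory of an infinite loopspace cannot see the failure of the Telescope Conjecture at any height. More generally, if $R$ is an $L_n^f$--local commutative $S$--algebra, then $\Oi$ takes $n$--connected, $p$--torsion, $R_*$--acyclic spectra to $R_*$--acyclic spaces (Theorem~\ref{acyclic}).

The proof of this last statement is short. Rather than compute the homology of $\Oi X$, we study the functor that $\Si(\Oi X)_+$ corepresents, namely $A\mapsto\Map(X,gl_1A)$. The essential information about $gl_1A$ is due, for $E(n)$--local $A$, to Ando, Hopkins and Rezk \cite[Thm.~4.11]{AHR}, who needed it for the string orientation. We adapt their argument. As far as we know, it has not been applied before to the problems considered here.

The same theorem removes the hypotheses from Bousfield's calculation \cite[\S 8]{B01} of the higher homotopy groups of the $E(n)_*$--localization of $\Oi X$. It also gives the Morava K--theory form of the purity theorem in algebraic K--theory, about which Land, Mathew, Meier and Tamme ask in \cite{LMMT}.

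We have not settled the corresponding telescopic problem, which is whether $s_n(X)$ itself can be an equivalence when some lower $T(i)_*(X)$ is nonzero. In \S\ref{tel results} we say what we can prove about it.

\section{Main results}

We work in the $\infty$--category of spectra, and `commutative $S$--algebra' means $E_\infty$--ring. Spectra need not be $p$--local. We write $X\cov d$ for the $d$--connected cover of $X$, and $P^dX$ for its Postnikov section. A spectrum is \emph{torsion} if its homotopy groups are $p$--primary torsion groups. A space is \emph{acyclic} for a homology theory if it has the homology of a point.

Put $K(0)=T(0)=H\Q$. Let $L_m$ be localization at $K(0)\vee\dots\vee K(m)$, or equivalently at $E(m)$. Let $L_m^f$ be localization at $T(0)\vee\dots\vee T(m)$. Define torsion spectra $\Gamma X$, $C_mX$ and $C_m^fX$ by the fibration sequences
$$\Gamma X\ra X\ra X[1/p],$$
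$$C_mX\ra\Gamma X\ra L_m\Gamma X,\qquad C_m^fX\ra\Gamma X\ra L_m^f\Gamma X.$$
If $X$ is $p$--local, then $C_mX$ is simply the fiber of $X\ra L_mX$.

\subsection{The main theorem}

We first give a name to Kuhn's condition on low dimensional homotopy groups.

\begin{defn}
A spectrum $X$ is \emph{admissible} if $\pi_0(X)=0$, the groups $\pi_j(X)$ are uniquely $p$--divisible for $1\leq j\leq n$, and $\pi_{n+1}(X)/(\text{torsion})$ is $p$--divisible.
\end{defn}

For example, $n$--connected torsion spectra and $(n+1)$--connected spectra are admissible.

\begin{thm}\label{main}
For any spectrum $X$, the map
$$s_n(X)_*:K(n)_*(\PP X)\ra K(n)_*(\Oi X)$$
is an isomorphism if and only if $X$ is admissible and $K(i)_*(X)=0$ for $0<i<n$.
\end{thm}

The `only if' statement is Kuhn's. The `if' statement is new for $n\geq 3$.

For general $X$ we can say what $s_n(X)_*$ misses. Define $X^c$ and $Q_nX$ by
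$$X^c=(C_{n-1}X)\cov n,\qquad Q_nX=\text{cofiber of } X^c\ra X\cov{-1}.$$
When $X$ is $p$--local, the long exact sequences of homotopy groups give
$$\pi_j(Q_nX)=\begin{cases}
\pi_j(X) & 0\leq j\leq n,\\
\operatorname{im}\{\pi_{j}(X)\ra\pi_{j}(L_{n-1}X)\} & j=n+1,\\
\pi_j(L_{n-1}X) & j\geq n+2.
\end{cases}$$

\begin{thm}\label{ses}
For every spectrum $X$ there is a natural equivalence
$$L_{K(n)}\PP X\simeq L_{K(n)}\Si(\Oi X^c)_+$$
of augmented commutative algebras, under which $L_{K(n)}s_n(X)$ is the map induced by $X^c\ra X$. There is a natural short exact sequence of $K(n)_*$--Hopf algebras
$$K(n)_*(\PP X)\xrightarrow{s_n(X)_*}K(n)_*(\Oi X)\ra K(n)_*(\Oi Q_nX).$$
\end{thm}

This refines \cite[Thm.~2.18]{K}, which concerns highly connected covers and involves $L_{n-1}^f$ rather than $L_{n-1}$. At $p=2$, Hopf algebras are understood in the twisted sense used there.

\begin{ex}
Let $n\geq 3$ and $X=(C_{n-1}S)\cov n$. The two theorems give
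$$K(n)_*(\Oi X)\simeq K(n)_*(\PP X)\simeq\bigoplus_{r\geq 0}K(n)_*(B\Sigma_r).$$
This spectrum does not satisfy the hypotheses of \cite{K} or \cite{BHS} on the lower telescopes. Indeed, for $2\leq i<n$, \cite{BHLS} provides a spectrum $N$ with $K(i)_*(N)=0$ and $T(i)_*(N)\neq 0$. Then $T(i)\sm N$ is $L_{n-1}$--acyclic, so $X\sm T(i)\sm N\simeq T(i)\sm N$. Hence $T(i)_*(X)\neq 0$.
\end{ex}

\subsection{Acyclic spectra and acyclic spaces}

Our results rest on the following theorem.

\begin{thm}\label{acyclic}
Let $R$ be an $L_n^f$--local commutative $S$--algebra, and let $X$ be an $n$--connected torsion spectrum. Then the space $\Oi X$ is $R_*$--acyclic if and only if $R_*(X)=0$.
\end{thm}

\begin{rem}
The connectivity bound is sharp, as one sees from $R=L_nS$ and $X=\Sigma^nH\Z/p$. Associativity of $R$ would not suffice: for $n\geq 2$, the theorem of Bousfield and Wilson recalled below shows that $R=K(n)$ and $X=K(n-1)\cov n$ give a counterexample.
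\end{rem}

\subsection{Homological corollaries}

\begin{cor}\label{acyclic cor}
\hspace{0in}

\noindent(1) For any spectrum $X$, the space $\Oi X$ is $K(n)_*$--acyclic if and only if $X$ is admissible and $K(i)_*(X)=0$ for $1\leq i\leq n$.

\noindent(2) Let $f$ be a map of spectra whose fiber is $-1$--connected and admissible. Then $\Oi f$ is a $K(n)_*$--isomorphism if and only if $f$ is a $K(i)_*$--isomorphism for $1\leq i\leq n$.
\end{cor}

Following Hopkins, Ravenel and Wilson \cite{HRW}, call $X$ \emph{strongly $E_*$--acyclic} if $\Oi\Sigma^c(X\cov{-1})$ is $E_*$--acyclic for all large $c$. By (1), $X$ is strongly $K(n)_*$--acyclic exactly when $K(i)_*(X)=0$ for $1\leq i\leq n$. They treated the case of $BP$--modules. It follows that conditions (3), (4) and (5) of \cite[Prop.~2.11]{K} are equivalent.

In \cite[Thm.~2.21]{K}, Kuhn establishes the next formula under the assumption that $L_{n-1}^fX$ is strongly $K(n)_*$--acyclic. We can now replace that assumption by a stable one.

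\begin{cor}
If $K(i)_*(X)=0$ for $0<i<n$, then there is an isomorphism of Hopf algebras
$$K(n)_*(\Oi X)\simeq K(n)_*(\PP X)\otimes\bigotimes_{j=0}^{n+1}K(n)_*(K(\pi_j(X),j)).$$
\end{cor}

Bousfield \cite[\S 8]{B01} described the $E(n)_*$--localization of $\Oi X$ under additional conditions on $X$. In high degrees, none are needed.

\begin{cor}\label{loc cor}
For every $0$--connected spectrum $X$, the natural map
$$L_{E(n)}(\Oi X)\ra\Oi L_nX$$
is an isomorphism on $\pi_j$ for $j\geq n+2$, and is monic on $\pi_{n+1}$.
\end{cor}

\subsection{When is $s_n(X)$ itself an equivalence?}\label{tel results}

\begin{thm}\label{tel}
\hspace{0in}

\noindent(1) $s_n(X)$ is an equivalence if and only if $X$ is admissible and $L_{n-1}^fX$ is strongly $T(n)_*$--acyclic.

\noindent(2) $s_n(X)$ is an equivalence if $X$ is admissible and $L_{T(n)}S\sm T(i)\sm X\simeq *$ for $0<i<n$.
\end{thm}

Statement (1) improves \cite[Thm.~2.12(1)]{K} by one degree, and supplies its converse. When $L_{n-1}^fX\simeq *$, this improvement is due to Barkan, Heuts and Shi \cite{BHS}. We do not know whether the hypothesis of (2) is strictly weaker than the vanishing of the groups $T(i)_*(X)$.

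The statement one would most like to have here is (a) below. We neither prove nor disprove it.

\begin{prop}\label{open}
For the following statements, $(a)\Leftrightarrow(b)\Rightarrow(c)$.

\noindent(a) $s_n(X)$ is an equivalence exactly when $X$ is admissible and $T(i)_*(X)=0$ for $0<i<n$.

\noindent(b) Every $T(n)_*$--isomorphism of spaces is a $T(i)_*$--isomorphism for $0<i<n$.

\noindent(c) $L_{T(n)}S$ has the Bousfield class of $T(0)\vee\dots\vee T(n)$.
\end{prop}

Statement (b) is Question 2 of \cite{BHS}. Thus an affirmative answer to that question would have to establish the purely stable statement (c).

\subsection{An application to algebraic K--theory}

Let $K(A)$ be the nonconnective algebraic K--theory of an associative ($E_1$) ring spectrum $A$.

\begin{thm}\label{purity}
For all $A$ and all $n\geq 2$, the map
$$L_{K(n)}K(A)\ra L_{K(n)}K(L_{K(n-1)\vee K(n)}A)$$
is an equivalence.
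\end{thm}

With telescopes in place of Morava K--theories throughout, this is the Purity Theorem of \cite{LMMT,CMNN}, which our proof uses.

\subsection{Organization of the paper}

In \S\ref{units section} we list the results that we quote, and prove Theorem~\ref{acyclic}. Theorems \ref{main} and \ref{ses} and the corollaries are proved in \S\ref{main section}. The telescopic statements are proved in \S\ref{tel section}, and Theorem~\ref{purity} in \S\ref{K section}.

\section{The units of a local commutative algebra}\label{units section}

\subsection{A summary of the results we quote}

We use without comment that a map of spaces with $E_*$--acyclic homotopy fibers is an $E_*$--isomorphism, and that $\PP$ preserves $E_*$--isomorphisms.

\medskip
\noindent\textbf{(A) Chromatic localization} \cite{R}, \cite[\S 3]{B01}, \cite[\S 2]{LMMT}.
The functors $L_m$ and $L_m^f$ are smashing. For $i\neq j$, the spectra $T(i)\sm T(j)$ and $T(i)\sm K(j)$ are trivial, and $T(i)\sm K(i)$ is a nontrivial wedge of suspensions of $K(i)$. Hence, for $i\leq n$,
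\begin{equation}\label{TK}
L_nS\sm T(i)\sm X\simeq * \iff K(i)_*(X)=0.
\end{equation}
Spectra that are bounded above are $T(i)_*$--acyclic for $i\geq 1$. So $X\cov d\ra X$ is an $L_m^f$--equivalence if $X$ is torsion. Finally, for $i\geq 1$, $L_i^fY$ is the homotopy pullback of
\begin{equation}\label{fracture}
L_{i-1}^fY\longrightarrow L_{i-1}^fL_{T(i)}Y\longleftarrow L_{T(i)}Y.
\end{equation}

\medskip
\noindent\textbf{(B) Telescopic functors} \cite{K89,B01}.
For $i\geq 1$ there is a functor $\Phi_i$ from based spaces to spectra with $\Phi_i\Oi\simeq L_{T(i)}$. This makes $L_{T(i)}X$ a natural retract of $L_{T(i)}\Si\Oi X$. So if $\Oi f$ is a $T(i)_*$--isomorphism, or a $K(i)_*$--isomorphism, then so is $f$.

\medskip
\noindent\textbf{(C) Units} \cite{ABGHR}.
A commutative $S$--algebra $A$ has a $-1$--connected spectrum of units $gl_1A$, whose $0^{th}$ space is the union of the invertible components of $\Oi A$. For $-1$--connected $X$ there is a natural equivalence
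$$\Map_{\Alg}(\Si(\Oi X)_+,A)\simeq\Map(X,gl_1A).$$
Here $\Alg$ is the category of commutative $S$--algebras, without augmentation. In particular, $X\mapsto L_E\Si(\Oi X)_+$ takes colimits of $-1$--connected spectra to colimits of $E$--local commutative algebras.

\medskip
\noindent\textbf{(D) Eilenberg--MacLane spaces.}
For $E=K(n)$ or $T(n)$, the space $K(\pi,j)$ is $E_*$--acyclic if and only if $\Sigma^jH\pi$ is admissible. For $K(n)$ this comes from \cite{RW,B82a}; see \cite[\S 5]{K}. For $T(n)$ one also needs that $K(\Z/p,n+1)$ is acyclic \cite[Thm.~E]{CSY1}. Thus the constant called $c(n)$ in \cite{K} is $n+1$.

\medskip
\noindent\textbf{(E) Kuhn's map} \cite[Thms.~2.5, 2.7, 2.8, 5.1, 2.26]{K}.
The map $s_n(X)$ is a natural map of augmented commutative algebras, with the following properties.
\begin{enumerate}
\item It is monic on $T(n)_*$ and on $K(n)_*$. On $K(n)_*$ it is a map of Hopf algebras.
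\item It is an equivalence if $X$ is $(n+1)$--connected, torsion, and $L_{n-1}^f$--acyclic.
\item Let $X\ra Y$ be a $K(n)_*$--isomorphism of $0$--connected spectra with cofiber $Q$. If $s_n(X)$ is a $K(n)_*$--isomorphism, then
$$K(n)_*(\Oi X)\ra K(n)_*(\Oi Y)\ra K(n)_*(\Oi Q)$$
is a short exact sequence of Hopf algebras.
\end{enumerate}

\medskip
\noindent\textbf{(F) Ambidexterity} \cite[Thm.~A]{CSY1}, \cite[\S 4.4]{CSY2}.
The $T(n)$--local category is $\infty$--semiadditive, and the cardinality $|K(\Z/p,n)|$ is a unit in $\pi_0(L_{T(n)}S)$.

\medskip
\noindent\textbf{(G) The Bousfield--Wilson theorem} \cite{B99,W}.
A $K(n)_*$--isomorphism of spaces is a $K(i)_*$--isomorphism for $1\leq i\leq n$.

\subsection{Maps into the spectrum of units}

We begin with the case $R=L_n^fS$ of Theorem~\ref{acyclic}, which is known \cite{B01,LMMT,BHS}.

\begin{lem}\label{base}
If $D$ is an $n$--connected torsion spectrum with $L_n^fD\simeq *$, then the unit $S\ra\Si(\Oi D)_+$ is an $L_n^f$--equivalence.
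\end{lem}

\begin{proof}
The space $\Oi D$ is rationally acyclic. Let $1\leq i\leq n$. The spectrum $D\cov{n+1}$ is $L_n^f$--acyclic by (A). So (E2), at height $i$, gives
$$T(i)_*(\Oi (D\cov{n+1}))\simeq T(i)_*(\PP(D\cov{n+1}))\simeq T(i)_*.$$
Thus $\Oi D\ra K(\pi_{n+1}(D),n+1)$ has $T(i)_*$--acyclic fiber. Its target is $T(i)_*$--acyclic by (D).
\end{proof}

The next proposition is our version of \cite[Thm.~4.11]{AHR}.

\begin{prop}\label{units}
Let $A$ be an $L_n^f$--local commutative $S$--algebra, and let $g=gl_1A$.

\noindent(1) $\pi_j(C_n^fg)=0$ for $j>n$.

\noindent(2) If $A\sm X\simeq *$, then the function spectrum $F(X,L_n^f\Gamma g)$ is trivial.

\noindent(3) If $A\sm X\simeq *$, and $X$ is $n$--connected and torsion, then $\Map(X,g)$ is contractible.
\end{prop}

\begin{proof}
For (1), let $D=(C_n^fg)\cov n$. This spectrum is $n$--connected, $L_n^f$--acyclic, and torsion. These three properties give, in turn, the three equivalences
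$$\Map(D,D)\simeq\Map(D,C_n^fg)\simeq\Map(D,\Gamma g)\simeq\Map(D,g).$$
Since $A$ is $L_n^f$--local, (C) and Lemma~\ref{base} give
$$\Map(D,g)\simeq\Map_{\Alg}(\Si(\Oi D)_+,A)\simeq\Map_{\Alg}(S,A)\simeq *.$$
So the identity of $D$ is null, and $D\simeq *$.

For (2), note that translation by $1$ identifies the based spaces $\Oi(A\cov 0)$ and $\Oi(g\cov 0)$. Applying $\Phi_i$ gives equivalences of spectra
$$L_{T(i)}\Gamma g\simeq L_{T(i)}g\simeq L_{T(i)}A\qquad(i\geq 1).$$
Hence $L_{T(i)}\Gamma g$ and $L_{i-1}^fL_{T(i)}\Gamma g$ both admit $A$--module structures. For any $A$--module $M$ we have $F(X,M)\simeq F_A(A\sm X,M)\simeq *$. Applying $F(X,-)$ to the pullback (\ref{fracture}) therefore shows that
$$F(X,L_i^f\Gamma g)\simeq F(X,L_{i-1}^f\Gamma g).$$
This does not require the maps in (\ref{fracture}) to be $A$--linear. As $L_0^f\Gamma g\simeq *$, (2) follows by induction.

For (3), we have
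$$\Map(X,g)\simeq\Map(X,\Gamma g)\simeq\Map(X,C_n^fg)\simeq *.$$
The first equivalence holds because $X$ is torsion, the second by (2), and the third by (1).
\end{proof}

\subsection{Proof of Theorem~\ref{acyclic}}

One direction is contained in a standard lemma.

\begin{lem}\label{deloop}
Let $f$ be a map of $-1$--connected spectra, and $E$ any spectrum. If $\Oi f$ is an $E_*$--isomorphism, then so is $f$.
\end{lem}

\begin{proof}
The bar construction preserves $E_*$--isomorphisms, so each $\Oi\Sigma^kf$ is one. The map $f$ is the colimit of the maps $\Sigma^{-k}\Si\Oi\Sigma^kf$.
\end{proof}

For the other direction, suppose that $R\sm X\simeq *$, and let
$$A=R\sm\Si(\Oi X)_+.$$
Then $A$ is $L_n^f$--local, because $L_n^f$ is smashing, and $A\sm X\simeq *$. The space of commutative $R$--algebra endomorphisms of $A$ is
$$\Map_{\Alg}(\Si(\Oi X)_+,A)\simeq\Map(X,gl_1A).$$
This is contractible by Proposition~\ref{units}(3). So the identity of $A$ is homotopic to the composite $A\ra R\ra A$ of the augmentation and the unit. The composite $R\ra A\ra R$ is the identity as well. Hence $A\simeq R$, which says that $\Oi X$ is $R_*$--acyclic. \qed

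\section{Proof of Theorem~\ref{main}, Theorem~\ref{ses}, and the corollaries}\label{main section}

In this section $E$ denotes either $K(n)$ or $T(n)$.

\subsection{The low dimensional homotopy groups}

\begin{lem}\label{adm}
A $0$--connected spectrum $X$ is admissible if and only if $\Gamma X$ is $n$--connected.
\end{lem}

\begin{proof}
There are exact sequences
$$0\ra\pi_{j+1}(X)\otimes\Z/p^\infty\ra\pi_j(\Gamma X)\ra\operatorname{Tor}(\pi_j(X),\Z/p^\infty)\ra 0.$$
For an abelian group $\pi$, the group $\pi\otimes\Z/p^\infty$ vanishes exactly when $\pi/(\text{torsion})$ is $p$--divisible. Both it and $\operatorname{Tor}(\pi,\Z/p^\infty)$ vanish exactly when $\pi\ra\pi[1/p]$ is bijective.
\end{proof}

The next proof uses a device from \cite[\S 3]{HRW}.

\begin{lem}\label{adm necessary}
If $Q$ is $-1$--connected and $\Oi Q$ is $E_*$--acyclic, then $Q$ is admissible.
\end{lem}

\begin{proof}
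An acyclic space is connected, so $Q$ is $0$--connected. By (C), the $-1$--connected spectra $Y$ for which $\Oi(Y\sm Q)$ is $E_*$--acyclic form a class closed under colimits. This class contains $S$, and hence $H\Z$.

Each $K(H_j(Q;\Z),j)$ is a retract of $\Oi(H\Z\sm Q)$, and so is acyclic. By (D), $H\Z\sm Q$ is admissible. By Lemma~\ref{adm}, $H\Z\sm\Gamma Q\simeq\Gamma(H\Z\sm Q)$ is $n$--connected. The Hurewicz theorem then shows that $\Gamma Q$ is $n$--connected, and Lemma~\ref{adm} applies again.
\end{proof}

Ambidexterity handles the critical degree $n+1$, as it does in \cite{BHS}. We use it in the form of a transfer.

\begin{lem}\label{transfer}
A map of spaces $q:Z'\ra Z$, all of whose homotopy fibers are $K(\Z/p,n)$, is onto on $E_*$.
\end{lem}

\begin{proof}
Work with local systems of $T(n)$--local spectra, and let $\mathbf 1$ be the constant system at the local sphere. By (F), the norm map identifies $q_!\mathbf 1$ with $q_*\mathbf 1$. At each point of $Z$, the composite
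$$\mathbf 1\ra q_*\mathbf 1\simeq q_!\mathbf 1\ra\mathbf 1$$
is multiplication by the unit $|K(\Z/p,n)|$. So it is an equivalence, and $q_!\mathbf 1\ra\mathbf 1$ has a section. Taking colimits over $Z$ gives a section of $L_{T(n)}\Si q_+$.
\end{proof}

\begin{lem}\label{onto}
If $X$ is admissible, then
$$E_*(\Oi((\Gamma X)\cov d))\ra E_*(\Oi X)$$
is onto for every $d\geq n$.
\end{lem}

\begin{proof}
Replacing $X$ by $X\cov 0$ changes neither space. Then $Y=\Gamma X$ is $n$--connected, by Lemma~\ref{adm}. The principal fibration
$$\Oi Y\ra\Oi X\ra\Oi(X[1/p])$$
has connected fiber, and its base is acyclic for mod $p$ homology. So its first map is an isomorphism on mod $p$ homology, and hence on $E_*$. We may therefore replace $X$ by $Y$.

For $d\geq n+1$, the fiber of $\Oi(Y\cov{d+1})\ra\Oi(Y\cov d)$ is $K(\pi_{d+1}(Y),d)$, which is acyclic by (D). It remains to treat $Y\cov{n+1}\ra Y$.

For each finite subgroup $B$ of $\pi_{n+1}(Y)$, let $Y_B$ be the fiber of
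$$Y\ra\Sigma^{n+1}H(\pi_{n+1}(Y)/B).$$
Then $Y_0=Y\cov{n+1}$, and $Y$ is the filtered colimit of the $Y_B$. A composition series of $B$ factors $\Oi Y_0\ra\Oi Y_B$ into maps with fiber $K(\Z/p,n)$. So this map is onto on $E_*$, by Lemma~\ref{transfer}. Now pass to the colimit.
\end{proof}

\subsection{Sufficiency}

We treat both homology theories at once.

\begin{prop}\label{suff}
Let $(E,R)$ be $(K(n),L_nS)$ or $(T(n),L_{T(n)}S)$. Suppose that $X$ is admissible, and that $R\sm T(i)\sm X\simeq *$ for $0<i<n$. Then $s_n(X)$ is an $E_*$--isomorphism.
\end{prop}

\begin{proof}
In both cases $R$ is an $L_n^f$--local commutative $S$--algebra, and $E\sm R\simeq E$. Put
$$U=(C_{n-1}^fX)\cov{n+1},\qquad V=(\Gamma X)\cov{n+1},$$
and let $F$ be the fiber of $U\ra V$. Then $F$ is $n$--connected and torsion.

By (A), passing to connected covers of torsion spectra does not change their $R$--homology. Hence
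$$\Sigma R\sm F\simeq R\sm L_{n-1}^f\Gamma X.$$
This spectrum is $L_{n-1}^f$--local and rationally trivial. For $0<i<n$, its smash product with $T(i)$ is $R\sm T(i)\sm X\simeq *$. So it is trivial.

By Theorem~\ref{acyclic}, $\Oi F$ is $R_*$--acyclic, and therefore $E_*$--acyclic. Thus $\Oi U\ra\Oi V$ is an $E_*$--isomorphism. Together with Lemma~\ref{onto}, this shows that the right vertical map is onto in the commutative square
$$\begin{array}{ccc}
E_*(\PP U)&\xrightarrow{\ s_n(U)_*\ }&E_*(\Oi U)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
E_*(\PP X)&\xrightarrow{\ s_n(X)_*\ }&E_*(\Oi X).
\end{array}$$
The top map is an isomorphism by (E2). So the bottom map is onto, and it is monic by (E1).
\end{proof}

In view of (\ref{TK}), the case $E=K(n)$ is the `if' statement of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{ses}}

The spectrum $X^c$ is $n$--connected, torsion, and $K(i)_*$--acyclic for $i<n$. So $s_n(X^c)$ is a $K(n)_*$--isomorphism, by what we have just proved.

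The cofiber of $X^c\ra X$ is built from $P^nC_{n-1}X$, $L_{n-1}\Gamma X$ and $X[1/p]$, all of which are $K(n)_*$--acyclic. Hence we have equivalences
$$L_{K(n)}\PP X\xleftarrow{\ \sim\ }L_{K(n)}\PP X^c\xrightarrow{\ \sim\ }L_{K(n)}\Si(\Oi X^c)_+.$$
The first assertion now follows from the naturality of $s_n$.

Applying (E3) to $X^c\ra X\cov 0$ gives the short exact sequence for the identity components of $\Oi X$ and $\Oi Q_nX$. Since $\pi_0(X)=\pi_0(Q_nX)$, translation to the other components shows that
$$K(n)_*\otimes_{K(n)_*(\Oi X^c)}K(n)_*(\Oi X)\ra K(n)_*(\Oi Q_nX)$$
is an isomorphism, as required. \qed

\subsection{Necessity}

For completeness we prove the `only if' statement of Theorem~\ref{main}. Suppose that $s_n(X)$ is a $K(n)_*$--isomorphism. By Theorem~\ref{ses}, so is $\Oi X^c\ra\Oi X$. For $0<i<n$, (G) and (B) then give $K(i)_*(X)\simeq K(i)_*(X^c)=0$.

The spectrum $Q_nX$ is the pushout of $*\leftarrow X^c\ra X\cov{-1}$. So (C) shows that $\Oi Q_nX$ is $K(n)_*$--acyclic, and $Q_nX$ is admissible by Lemma~\ref{adm necessary}. In particular, $\pi_0(X)=0$. In the cofibration sequence
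$$X^c\ra\Gamma(X\cov 0)\ra\Gamma Q_nX,$$
the outer terms are $n$--connected, and hence so is the middle term. By Lemma~\ref{adm}, $X$ is admissible. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{acyclic cor}]
The map $s_n(X)_*$ is monic, and $K(n)_*(\PP X)=K(n)_*$ exactly when $K(n)_*(X)=0$. So $\Oi X$ is acyclic if and only if $K(n)_*(X)=0$ and $s_n(X)_*$ is an isomorphism. Thus (1) follows from Theorem~\ref{main}.

In (2), let $F$ be the fiber of $f$. Every homotopy fiber of $\Oi f$ is equivalent to $\Oi F$, so `if' follows from (1). The converse follows from (G) and (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{loc cor}]
Homological localization of spaces preserves finite products. It therefore lifts to a localization $Y\ra Y'$ on $-1$--connected spectra, with $\Oi Y'\simeq L_{E(n)}(\Oi Y)$; see \cite{B82b}. The spectrum $X'$ is $0$--connected and $p$--local. By Lemma~\ref{deloop}, $L_nX\simeq L_nX'$. So the fiber of $X'\ra L_nX$ is $C_nX'$, and it suffices to show that $D=(C_nX')\cov n$ is trivial.

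The spectrum $D$ is $n$--connected, $L_n$--acyclic, and torsion. Hence $D'\simeq *$, by Theorem~\ref{acyclic} with $R=L_nS$. As in the proof of Proposition~\ref{units}(1), we get
$$\Map(D,D)\simeq\Map(D,X')\simeq\Map(D',X')\simeq *.$$
So $D\simeq *$.
\end{proof}

\section{The telescopic case}\label{tel section}

\begin{proof}[Proof of Theorem~\ref{tel}]
Statement (2) is the case $E=T(n)$ of Proposition~\ref{suff}.

For (1) we use \cite[Thm.~2.10(1)]{K}. It says that $L_{n-1}^fX$ is strongly $T(n)_*$--acyclic if and only if $s_n(X\cov d)$ is an equivalence for all large $d$, and that these conditions hold whenever $s_n(X)$ is an equivalence. Together with Theorem~\ref{main}, this proves `only if'.

Conversely, suppose that $X$ is admissible, and choose $d\geq n$ such that $s_n(X\cov d)$ is an equivalence. The map $(\Gamma X)\cov d\ra X$ factors through $X\cov d$. So $T(n)_*(\Oi(X\cov d))\ra T(n)_*(\Oi X)$ is onto, by Lemma~\ref{onto}. By naturality $s_n(X)$ is onto on $T(n)_*$, and it is monic by (E1).
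\end{proof}

\begin{proof}[Proof of Proposition~\ref{open}]
By Theorem~\ref{tel}, the only unproved part of (a) is that $T(i)_*(X)=0$ for $0<i<n$ whenever $s_n(X)$ is an equivalence.

Assume (b), and let $s_n(X)$ be an equivalence. Put $U=(C_{n-1}^fX)\cov{n+1}$. Then $U\ra X$ is a $T(n)_*$--isomorphism, and $s_n(U)$ is an equivalence by (E2). So $\Oi U\ra\Oi X$ is a $T(n)_*$--isomorphism. By (b) and (B), $T(i)_*(X)\simeq T(i)_*(U)=0$ for $0<i<n$. This proves (a).

Now assume (a). If both $Y$ and $\Oi Y$ are $T(n)_*$--acyclic, then $s_n(Y)$ is a unital map between two copies of $L_{T(n)}S$, and so is an equivalence. Hence $T(i)_*(Y)=0$ for $0<i<n$. We apply this observation twice.

Given a $T(n)_*$--isomorphism $h$ of spaces, let $Z$ be the suspension of the cofiber of $h_+$. This is a connected $T(n)_*$--acyclic space. The classical splitting $\Si(\Oi\Si Z)_+\simeq\PP\Si Z$ \cite[Thm.~2.2]{K} shows that the observation applies to $Y=\Si Z$. This proves (b).

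Finally, let $R=L_{T(n)}S$ and suppose that $R\sm X\simeq *$. Then $T(n)_*(X)=0$. Also $T(0)_*(X)=0$, because $R$ admits a ring map to Morava E--theory and so is rationally nontrivial. By Theorem~\ref{acyclic}, the observation applies to $Y=(\Gamma X)\cov n$. So $T(i)_*(X)=0$ for $0<i<n$ as well. Conversely, $L_n^f$--acyclic spectra are $R_*$--acyclic, since $R$ is $L_n^f$--local. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{purity}}\label{K section}

We quote three facts about K--theory.

\medskip
\noindent\textbf{Purity} \cite{LMMT,CMNN}.
The functor $L_{T(n)}K$, and hence also $L_{K(n)}K$, inverts every map of ring spectra that is an isomorphism on $T(n-1)_*$ and $T(n)_*$.

\medskip
\noindent\textbf{Excision} \cite[Main Theorem, Cor.~1.4]{LT}.
Let $A_0=A_1\times_{A_3}A_2$ be a pullback of ring spectra. If $A_1\sm_{A_0}A_2\ra A_3$ is an equivalence, then $K$ takes this square to a pullback.

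\medskip
\noindent\textbf{The plus construction} \cite[Lem.~9.39]{BGT}.
For a $-1$--connected ring spectrum $B$, there is a natural homology equivalence $BGL(B)\ra\Oi(K(B)\cov 0)$.

\medskip
By purity we may assume that $A$ is $p$--local. For the rest of the proof, $S$ denotes the $p$--local sphere.

\medskip
\noindent\textbf{Step 1: reduction to $A\ra L_nA$.}
The fiber of $L_nA\ra L_{K(n-1)\vee K(n)}A$ is $L_n$--local, and is acyclic for $K(n-1)$ and $K(n)$. By (\ref{TK}) it is acyclic for $T(n-1)$ and $T(n)$. By purity, it therefore suffices to show that $K(A)\ra K(L_nA)$ is a $K(n)_*$--isomorphism.

\medskip
\noindent\textbf{Step 2: reduction to an augmented ring.}
Let $A'=S\times_{L_nA}A$. The fiber $J$ of $A'\ra S$ is $C_nA$, which is torsion and $L_n$--acyclic. We claim that
$$\mu:S\sm_{A'}A\ra L_nA$$
is an equivalence. It suffices to check this after smashing with $L_nS$, and after smashing with $C_nS$.

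The map $A=A'\sm_{A'}A\ra S\sm_{A'}A$ has fiber $J\sm_{A'}A$, which is $L_n$--acyclic. Its composite with $\mu$ is the localization map. So $L_nS\sm\mu$ is an equivalence.

Next, $C_nS\sm L_nA\simeq *$. The cofiber of the ring map $A'\ra S\times A$ is $L_nA$, so this map becomes an equivalence after smashing with $C_nS$. Comparing bar constructions gives
$$C_nS\sm(S\sm_{A'}A)\simeq C_nS\sm(S\sm_{S\times A}A)\simeq *.$$
So $C_nS\sm\mu$ is a map between trivial spectra, and the claim follows.

By excision, it now suffices to show that $K(A')\ra K(S)$ is a $K(n)_*$--isomorphism.

\medskip
\noindent\textbf{Step 3: reduction to a highly connected ideal.}
The unit splits $A'$ as $S\vee J$. Form the pullback of ring spectra
$$B=P^nS\times_{P^n(A'\cov{-1})}A'\cov{-1}.$$
As a map of spectra, $B\ra A'$ is $S\vee J\cov n\ra S\vee J$. Its cofiber is bounded above, so it is an isomorphism on $T(n-1)_*$ and $T(n)_*$. By purity we may replace $A'$ by $B$.

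\medskip
\noindent\textbf{Step 4: the plus construction.}
We finish as in \cite{LMMT}, with Theorem~\ref{acyclic} in place of the telescopic result used there. The spectrum $J\cov n$ is $n$--connected, torsion, and $L_n$--acyclic. So $\Oi(J\cov n)$ is $K(n)_*$--acyclic.

The map $B\ra S$ is an isomorphism on $\pi_0$. Hence the fiber of $GL_r(B)\ra GL_r(S)$ is, as a space, a product of $r^2$ copies of $\Oi(J\cov n)$. So this map is a $K(n)_*$--isomorphism. Applying the bar construction and letting $r$ tend to infinity, we see that $BGL(B)\ra BGL(S)$ is one too. Thus so is
$$\Oi(K(B)\cov 0)\ra\Oi(K(S)\cov 0).$$
By (B) and (A), $K(B)\ra K(S)$ is a $K(n)_*$--isomorphism. \qed

\end{document}
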